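\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\rbar}{\overline{\rho}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\HT}{\mathrm{HT}}
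\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Crystalline deformation rings with many components]{Crystalline deformation rings with arbitrarily many components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $K/\Qp$ be a finite extension of ramification index $e$, and let $\rbar$ be any mod $p$ representation of $G_K$ of dimension $n\geq 2$. When $p-1>4en(n-1)$, we show that the number of irreducible components of the crystalline lifting rings of $\rbar$ of regular weight is unbounded. For two-dimensional representations of $G_{\Qp}$ we prove this for every odd prime $p$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

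Let $K/\Qp$ be a finite extension with ramification index $e$ and residue field of cardinality $q$. Let $n\geq 2$, let $\rbar:G_K\to\GL_n(\Fpbar)$ be a continuous representation, and fix an embedding $\tau_0:K\to\Qpbar$. For $m\geq 0$, write $R_m$ for Kisin's ring \cite{Kis08} of crystalline lifts of $\rbar$ with the regular Hodge--Tate weights
\[ \HT_{\tau_0}=\{0,1,\dots,n-2,\ m+n-1\},\qquad \HT_\tau=\{0,1,\dots,n-1\}\quad(\tau\neq\tau_0). \]
The character $\det\rbar|_{I_K}$ singles out a residue class modulo $q-1$ outside which $R_m=0$. We call the integers in this class \emph{admissible}. Our main result is as follows.

\begin{theorem}\label{thm_main}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item $p-1>4en(n-1)$.
\item $K=\Qp$, $n=2$ and $p$ is odd.
\end{enumerate}
Then the number of irreducible components of $\Spec R_m$ is unbounded as $m$ varies. In case (1) there are constants $c,\delta>0$ such that, for all but $O(X^{1-\delta})$ of the admissible integers $m\leq X$, this number is at least $c\log m$.
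\end{theorem}

Nothing is assumed about $\rbar$: it may be irreducible, or trivial. The components that we find are distinguished by the valuation of a Hecke operator, which up to normalization is a coefficient of the characteristic polynomial of crystalline Frobenius.

The components of these rings matter because the patching method transports automorphy only within a component \cite{Kis09}. In the Fontaine--Laffaille range there is at most one \cite{CHT08}. Rozensztajn \cite{Roz20} computed examples in higher weight for $K=\Qp$ and $n=2$. In the same setting, Bao, Bergdall and Levin \cite[\S1.3]{BBL26} record the general expectation that the number of components grows with the weight. They prove that it grows linearly when $p>7$ and $\rbar$ is reducible and sufficiently generic. An \cite{An26} has a parallel result for wildly ramified crystabelline lifts. Both papers depend on the ghost conjecture of Bergdall--Pollack \cite{BP19}, proved for such $\rbar$ in \cite{LTXZ} (see \cite{Wang26} for the non-generic case), which is a statement about $\GL_2(\Qp)$. For irreducible $\rbar$, only empirical evidence is reported in \cite[\S1.6]{BBL26}. We know of no earlier unboundedness result when $K\neq\Qp$, or for an irreducible $\rbar$ of any dimension.

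Like \cite{An26,BBL26}, we separate components using the slopes of a Hecke operator on a patched module. We do not compute these slopes. We only show that they avoid certain intervals, and count the slopes below each interval. There are two ingredients.
\begin{itemize}
\item When $p$ is large, a long run of consecutive powers of the fundamental character is missing from the tame types of the lifts of $\rbar$ of small weight. This produces periodic jumps in the elementary divisors which control the Hecke operator.
\item If $s$ is much smaller than $m$ and $p$-adically close to it, then an initial block of the Hecke operator in weight $m$ is governed by a Radon transform on $\mathbf{P}^{n-1}(\F_q)$, with coefficients in weight $s$. Its inverse has denominator $q^{n-1}$, whatever the size of the block. A large enough jump in the elementary divisors therefore forces a gap between slopes.
\end{itemize}
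The use of elementary divisors to compare nearby weights goes back to Wan \cite{Wan98} and Buzzard \cite{Buz01}. The fact that fixing $\rbar$ thins them out is central to \cite{LTXZ}. The Radon transform plays the part of Atkin--Lehner duality in the work of Liu--Wan--Xiao \cite{LWX17}. The submodule and quotient used in \S\ref{sec_gaps} are versions, modulo a higher power of $p$, of those used by Buzzard--Gee \cite{BG09}.

Where the linear bound of \cite{BBL26} applies, it is much stronger than ours. We do not determine the true order of growth, and we do not show that the number of components tends to infinity along \emph{all} admissible $m$. We also do not know whether a restriction on $e$ is necessary.

\subsection*{Notation}
Our conventions for Hodge--Tate weights, inertial types and local class field theory are those of \cite{CEG16}. In particular, the cyclotomic character has Hodge--Tate weight $-1$. A \emph{point} of a complete Noetherian local $\cO$-algebra is an $\cO$-algebra homomorphism to $\Qpbar$. Eigenvalues are counted with multiplicity. The symbols below are used throughout.

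\medskip
\begin{tabular}{|p{0.2\textwidth}|p{0.7\textwidth}|}
\hline
Symbol & Meaning \\ \hline
$\cO_K,\pi,k$ & Ring of integers, a uniformizer and the residue field of $K$; $\#k=q=p^f$ \\ \hline
$E,\cO,\varpi,\F$ & Coefficient field in $\Qpbar$, large enough in terms of $\rbar$, with its integers, a uniformizer and its residue field. We use $\tau_0$ to regard $K\subset E$ and $k\subset\F$ \\ \hline
$v$ & Valuation of $\Qpbar$ with $v(\pi)=1$; for a matrix, the least valuation of an entry \\ \hline
$C$ & The integer $v(q^{n-1})=ef(n-1)$ \\ \hline
$\omega$, $[\,\cdot\,]$ & The inclusion $k^\times\to\F^\times$, and the corresponding fundamental character of $I_K$; Teichm\"uller lift \\ \hline
$G,\Gamma,I$ & $\GL_n(K)$, $\GL_n(\cO_K)$, and the subgroup of matrices in $\Gamma$ which are lower triangular modulo $\pi$ \\ \hline
$R^\square$ & Universal lifting ring of $\rbar$ over $\cO$ \\ \hline
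\end{tabular}
\medskip

\section{Preliminaries}\label{sec_prelim}

Let $V_m$ be the $\cO$-module of homogeneous polynomials of degree $m$ in the entries of a column vector $z=(z_1,\dots,z_n)$. The group $G$ acts on $V_m[1/p]$ by $(gh)(z)=h(g^{-1}z)$. We write $V_m=\bigoplus_j V_m^j$, where $V_m^j$ is spanned by the monomials of degree $j$ in $z_2,\dots,z_n$. The element
\[ t=\diag(1,\pi^{-1},\dots,\pi^{-1}) \]
acts on $V_m^j$ by $\pi^j$. Consider the parahoric subgroups
\begin{align*}
P&=\Gamma\cap t^{-1}\Gamma t=\{g\in\Gamma : g_{i1}\equiv 0 \bmod\pi \text{ for } i>1\},\\
Q&=\Gamma\cap t\Gamma t^{-1}=\{g\in\Gamma : g_{1i}\equiv 0 \bmod\pi \text{ for } i>1\}=tPt^{-1}.
\end{align*}
Let $L=\GL_1\times\GL_{n-1}$. Reducing the diagonal blocks gives surjections from $P$ and $Q$ to $L(k)$, with pro-$p$ kernels, and the subgroup $L(\cO_K)\subset P\cap Q$ already surjects onto $L(k)$. So the Jordan--H\"older factors of a finite length representation of $P$ or $Q$ over $\cO$ are representations of $L(k)$, and they can be computed after restriction to $L(\cO_K)$. This is convenient because $L(\cO_K)$ preserves the grading of $V_m$. We regard
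\[ \Vbar_m^j=V_m^j/\varpi\cong\omega^{j-m}\otimes\F[z_2,\dots,z_n]_j \]
as a representation of $L(k)$, and so of $P$ and of $Q$.

\begin{defn}
Let $S$ be an $\cO$-flat complete Noetherian local $\cO$-algebra with finite residue field. A \emph{$(G,S)$-module} is a finitely generated projective $S[[\Gamma]]$-module $M$, together with an extension of the action of $\Gamma$ to an action of $G$ by continuous $S$-linear automorphisms.
\end{defn}

Let $M$ be a $(G,S)$-module. If $U\subset\Gamma$ is an open subgroup and $W$ is a finite $\cO$-module with a continuous action of $U$, we write $M_U(W)$ for the Hausdorff $U$-coinvariants of $M\otimes_\cO W$. As a functor of $W$, this is a direct summand of a finite sum of copies of $S\otimes_\cO W$. It is therefore exact and compatible with change of $S$. It takes free modules over $\cO$ (resp.\ $\cO/\varpi^a$) to free modules over $S$ (resp.\ $S/\varpi^a$). By exactness it preserves sums and intersections of $U$-stable lattices in a given representation. We have $M_U(W)=M_\Gamma(\ind_U^\Gamma W)$, where $\ind_U^\Gamma W=\cO[\Gamma]\otimes_{\cO[U]}W$.

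The action of $t$ on $M$ identifies $M_P(\Vbar_m^j)$ with $M_Q(\Vbar_m^j)$. We set
\[ \mu_j(m)=\rk_{S/\varpi}M_P(\Vbar_m^j)=\rk_{S/\varpi}M_Q(\Vbar_m^j). \]
These numbers are unchanged if we specialize $S$ or enlarge $E$. The Hecke operator $T$ attached to the double coset $\Gamma t\Gamma$ is the composite
\[ M_\Gamma(V_m)\xrightarrow{\ \tr\ }M_P(V_m)\xrightarrow{\ t\ }M_Q(V_m)\xrightarrow{\ \pr\ }M_\Gamma(V_m). \]
Here $\tr$ comes from the map $V_m\to\ind_P^\Gamma V_m$, $h\mapsto\sum_{g\in\Gamma/P}g\otimes g^{-1}h$, and $\pr$ comes from the map $\ind_Q^\Gamma V_m\to V_m$, $g\otimes h\mapsto gh$. The middle arrow is induced by the diagonal action of $t$ on $M\otimes V_m$. It is injective, with image $M_Q(tV_m)$. We put
\[ A=\tr\circ\pr:M_Q(V_m)\to M_P(V_m). \]
At any point of $S$, the operators $T$, $At$ and $tA$ have the same non-zero eigenvalues.

We will use the patched module of \cite{CEG16}, whose relevant properties are these.

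\begin{theorem}\label{thm_patching}
Suppose that $p\nmid 2n$. There exist a power series ring $S_\infty$ over $\cO$, a complete Noetherian local $\cO$-algebra $R'$ with residue field $\F$, a local homomorphism $S_\infty\to R_\infty=R^\square\widehat{\otimes}_\cO R'$, and a non-zero $(G,S_\infty)$-module $M$, on which the action of $S_\infty$ extends to an action of $R_\infty$ commuting with $G$, with the following properties:
\begin{enumerate}
\item Let $b_1,\dots,b_n\in\Z/(q-1)$ be distinct, and let $[\omega]^b$ be the character $g\mapsto\prod_i[\overline{g}_{ii}]^{b_i}$ of $I$. Let $a_1\geq\dots\geq a_n$ be integers, and let $W_a$ be a $\Gamma$-stable lattice in the algebraic representation of $\GL_n(E)$ of highest weight $(-a_n,\dots,-a_1)$. If $M_I([\omega]^b\otimes W_a)\neq0$, then $\rbar$ has a potentially crystalline lift of inertial type $\bigoplus_i[\omega]^{b_i}$, with $\HT_{\tau_0}=\{a_i+n-i\}$ and $\HT_\tau=\{0,\dots,n-1\}$ for $\tau\neq\tau_0$.
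\item The ring $R^\square$ acts on $M_\Gamma(V_m)$ through $R_m$, and the support of $M_\Gamma(V_m)[1/p]$ is open and closed in $\Spec(R_m\widehat{\otimes}_\cO R')[1/p]$.
\item The operator $T$ acts on $M_\Gamma(V_m)[1/p]$ as multiplication by an element of $R_m[1/p]$, which we also denote by $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
The construction in \cite[\S2]{CEG16} requires $\rbar$ to have a potentially diagonalizable lift of regular weight, and such a lift exists by \cite[Theorem 6.4.4]{EG23}. Projectivity is \cite[Proposition 2.10]{CEG16}. The numbered assertions are contained in \cite[Lemma 4.17, Lemma 4.18, Theorem 4.19]{CEG16}. For (1), note that since the $b_i$ are distinct, $\ind_I^\Gamma[\omega]^b$ is a lattice in the $\Gamma$-type attached to $\bigoplus_i[\omega]^{b_i}$.
\end{proof}

The ring $R_m$ is $\cO$-flat and $R_m[1/p]$ is regular \cite[Theorem 3.3.8]{Kis08}. Each point of $R_m$ therefore lies on a unique irreducible component. We call a component \emph{automorphic} if it contains the image of a point of the support of $M_\Gamma(V_m)[1/p]$.

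\begin{lemma}\label{lem_components}
Let $M$ be as in Theorem \ref{thm_patching}.
\begin{enumerate}
\item Let $y$ be a point of $S_\infty$. Every eigenvalue of $T$ on $M_\Gamma(V_m)\otimes_{S_\infty,y}\Qpbar$ is the value of $T$ at a point of an automorphic component of $\Spec R_m$.
\item Let $Z$ be an automorphic component. There are an $\cO$-flat normal domain $R_Z$, local and finite over $R_m$, and a local homomorphism of $R_m$-algebras $R_m\widehat{\otimes}_\cO R'\to R_Z$, such that the points of $R_Z$ map onto the points of $Z$. For each point $x$ of $R_Z$, the number $T(x)$ is an eigenvalue of $T$ on $M_\Gamma(V_m)\otimes_{S_\infty,x}\Qpbar$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a common eigenvector for $R_\infty$ in the given eigenspace of $T$.

For (2), choose a point $(x_0,x')$ of the support with $x_0\in Z$. It takes values in the ring of integers $\cO'$ of a finite extension of $E$, and $x'$ determines a homomorphism $R_m\widehat{\otimes}_\cO R'\to R_m\otimes_\cO\cO'$. The irreducible component of $\Spec(R_m\otimes_\cO\cO')$ through $x_0$ maps onto $Z$. Let $R_Z$ be the normalization of its coordinate ring, which is again a complete local domain. The inverse image of the support in $\Spec R_Z[1/p]$ is open, closed and non-empty, so it is everything. Thus for each point $x$ of $R_Z$, the space $M_\Gamma(V_m)\otimes_{R_\infty,x}\Qpbar$ is a non-zero quotient of $M_\Gamma(V_m)\otimes_{S_\infty,x}\Qpbar$, on which $T$ acts by $T(x)$.
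\end{proof}

\section{Tame types and missing characters}

In this section $p\nmid 2n$ and $M$ is the module of Theorem \ref{thm_patching}. We study the set of $j$ for which $\mu_j(m)$ vanishes. The first step is to restrict the tame types of lifts of $\rbar$. The argument is the usual one which bounds Kisin modules of given height (cf.\ \cite{Kis09,CL09}), and it needs no genericity hypothesis.

\begin{lemma}\label{lem_types}
Let $D=2e(n-1)(q-1)/(p-1)$. There are $c_1,\dots,c_n\in\Z/(q-1)$ with the following property. If $\rbar$ has a potentially crystalline lift of inertial type $\bigoplus_i[\omega]^{b_i}$, with all Hodge--Tate weights in $[0,2n-2]$, then each $b_i$ belongs to
\[ B=\bigcup_{l=1}^n\{c_l,c_l+1,\dots,c_l+D\}. \]
\end{lemma}
\begin{proof}
We may assume that such a lift $\rho$ exists, say with coefficients in $\cO'$. Let $K'=K(\pi^{1/(q-1)})$ and $\Delta=\Gal(K'/K)$. Then $\rho|_{G_{K'}}$ is crystalline. By \cite{Kis06} (see \cite{CL18} for descent data), $\rho$ has an associated Kisin module $\fM$. This is a free module of rank $n$ over $(W(k)\otimes_{\Z_p}\cO')[[u]]$, with commuting semilinear actions of $\varphi$ and $\Delta$, which has the following properties:
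\begin{itemize}
\item The quotient of $\fM$ by the span $\langle\varphi\fM\rangle$ of $\varphi(\fM)$ is killed by the $(2n-2)$th power of an Eisenstein polynomial of degree $e(q-1)$.
\item There is a $\Delta$-equivariant isomorphism $(\fM/u\fM)[1/p]\cong D_{\mathrm{cris}}(\rho|_{G_{K'}})$.
\item After reducing modulo the maximal ideal of $\cO'$ and inverting $u$, one obtains the \'etale $\varphi$-module with descent datum attached to $\rbar$.
\end{itemize}
Extend scalars from $\cO'$ to $\Fpbar$, and take the factor on which $k$ acts through its inclusion in $\F$. This gives an $\Fpbar[[u]]$-lattice $\fN$ in an $n$-dimensional $\Fpbar((u))$-vector space $\mathcal{N}$. The space $\mathcal{N}$, with its actions of $\Delta$ and $\phi=\varphi^f$, does not depend on $\rho$. Both actions are $\Fpbar$-linear, $\phi(u)=u^q$, and $\Delta$ acts on $u$ through $\omega$. We have $\fN/u\fN\cong\bigoplus_i\omega^{b_i}$. Since $(2n-2)e(q-1)(1+p+\dots+p^{f-1})=(q-1)D$, we also have
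\begin{equation}\label{eq_height}
u^{(q-1)D}\fN\subset\langle\phi\fN\rangle\subset\fN.
\end{equation}

Let $\fN,\fN'$ be any two lattices satisfying \eqref{eq_height}, and let $a$ be the least integer with $u^a\fN\subset\fN'$. As $\phi$ takes bases of $\mathcal{N}$ to bases, $qa$ is the least integer with $u^{qa}\langle\phi\fN\rangle\subset\langle\phi\fN'\rangle$. On the other hand,
\[ u^{a+(q-1)D}\langle\phi\fN\rangle\subset u^{(q-1)D}\fN'\subset\langle\phi\fN'\rangle. \]
Hence $a\leq D$. It follows that the sum $\fN_{\max}$ of all $\Delta$-stable lattices satisfying \eqref{eq_height} is a lattice. It satisfies \eqref{eq_height} too, so $u^D\fN_{\max}\subset\fN\subset\fN_{\max}$ for each such $\fN$. Define the $c_l$ by $\fN_{\max}/u\fN_{\max}\cong\bigoplus_l\omega^{c_l}$.

Now let $\fN$ come from $\rho$. Since $\#\Delta$ is prime to $p$, there is a vector $w\in\fN-u\fN$ on which $\Delta$ acts by $\omega^{b_i}$. We can write $w=u^aw'$ with $w'\in\fN_{\max}-u\fN_{\max}$ and $0\leq a\leq D$. Then $\Delta$ acts on $w'$ by $\omega^{b_i-a}$, so $b_i-a$ is one of the $c_l$.
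\end{proof}

\begin{corollary}\label{cor_missing}
Suppose that $p-1>4en(n-1)$. There is a class $b^\ast\in\Z/(q-1)$ such that, whenever $m-s\equiv b^\ast \bmod q-1$, we have $\mu_j(m)=0$ for $s<j\leq s+2C$.
\end{corollary}
\begin{proof}
We first show that $\mu_j(m)\neq0$ implies $j-m\in B$. The module $M_I(\Vbar_m^j)$ surjects onto $M_Q(\Vbar_m^j)$, so it is non-zero. The Jordan--H\"older factors of $\Vbar_m^j|_I$ are characters $\omega^{b'}$ with $b'_1=j-m$, and $M_I(\omega^{b'})\neq0$ for one of them.

Set $\nu_1=0$, and choose $\nu_2,\dots,\nu_n\in\{0,\dots,n-1\}$ successively so that the classes $b_i=b_i'+\nu_i$ are distinct. Let $a$ be the decreasing rearrangement of $\nu$. Then $-\nu$ is a weight of $W_a$, so $\omega^{b'}$ is a subquotient of $[\omega]^b\otimes W_a$. Thus $M_I([\omega]^b\otimes W_a)\neq0$. Theorem \ref{thm_patching}(1) provides a lift to which Lemma \ref{lem_types} applies, and so $j-m=b_1\in B$.

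Since $f\leq(q-1)/(p-1)$, our hypothesis gives
\[ D+2C\leq 4e(n-1)\frac{q-1}{p-1}<\frac{q-1}{n}. \]
In the cyclic order on $\Z/(q-1)$, some $c_l$ is therefore at distance greater than $D+2C$ from the next. The classes $c_l+D+1,\dots,c_l+D+2C$ then lie outside $B$, and we take $b^\ast=-c_l-D$.
\end{proof}

We also need to know that $\mu_j(m)$ is often non-zero.

\begin{lemma}\label{lem_present}
There are classes $m^\ast,j^\ast\in\Z/(q-1)$ such that $\mu_j(m)>0$ whenever $m\equiv m^\ast$, $j\equiv j^\ast$ and $\#\PGL_{n-1}(k)\leq j\leq m$.
\end{lemma}
\begin{proof}
The kernel of $Q\to L(k)$ is pro-$p$ and $M\neq0$, so $M_Q(\F[L(k)])\neq0$ by Nakayama's lemma. Choose an irreducible representation $\omega^{c}\otimes W$ of $L(k)$ with $M_Q(\omega^c\otimes W)\neq0$. Let $\omega^{-j^\ast}$ be the central character of $W$, and put $m^\ast=j^\ast-c$. It is enough to show that $W$ is a Jordan--H\"older factor of $\F[z_2,\dots,z_n]_j$ for $j$ as in the statement.

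The group $\PGL_{n-1}(k)$ has a free orbit in $\mathbf{P}^{n-2}(\Fpbar)$. As $j$ is at least the size of this orbit, forms of degree $j$ over $\Fpbar$ surject onto the space of sections of $\cO(j)$ over the orbit. This space is the representation of $\GL_{n-1}(k)$ induced from the character $\omega^{-j}$ of the centre, and it has every irreducible representation with that central character as a constituent.
\end{proof}

\section{Gaps between slopes}\label{sec_gaps}

No Galois representations appear in this section. We begin by inverting the finite Radon transform.

\begin{lemma}\label{lem_radon}
Let $\psi:k^\times\to\cO^\times$ be a character, and set $\psi(0)=0$. Let $\xi$ and $\eta$ run through representatives, modulo $k^\times$, of the non-zero row vectors and column vectors in $k^n$ respectively. Then the square matrix $\cR_\psi=(\psi(\xi\eta))_{\xi,\eta}$ is invertible over $E$, and $q^{n-1}\cR_\psi^{-1}$ has entries in $\cO$.
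\end{lemma}
\begin{proof}
The sum $\sum_\xi\psi^{-1}(\xi\eta')\psi(\xi\eta)$ equals $q^{n-1}$ if $\eta=\eta'$. If $\eta\neq\eta'$, it equals
\[ \frac{q^{n-2}}{q-1}\sum_{a,b\in k^\times}\psi^{-1}(a)\psi(b). \]
For $\psi\neq1$ this gives ${}^t\cR_{\psi^{-1}}\cR_\psi=q^{n-1}$. For $\psi=1$, let $J$ be the matrix with all entries $1$. Then ${}^t\cR_1\cR_1=q^{n-2}+(q-1)q^{n-2}J$ and $J\cR_1=q^{n-1}J$. Hence $(q\,{}^t\cR_1-(q-1)J)\cR_1=q^{n-1}$.
\end{proof}

\begin{defn}
Let $N\geq1$. We say that an integer $s$ \emph{approximates $m$ to order $N$} if $0\leq s<m$ and $m-s$ is divisible by a power of $p$ which is at least $p^N(s+N)$.
\end{defn}

Suppose that this is the case, and write $r=m-s$ and $V=V_m$. For $g\in\Gamma$ let $\Psi(g)=[\overline{a}]^r$, where $a=(g^{-1})_{11}$. We have $\Psi(g_1gg_2)=\Psi(g_1)\Psi(g)\Psi(g_2)$ for $g_1\in P$ and $g_2\in Q$. In particular, $\Psi$ restricts to a character of each of $P$ and $Q$. Let $W=V_s/\pi^N$, with the natural actions of $P$ and $Q$ twisted by $\Psi$. We define a $Q$-submodule and a $P$-quotient of $V/\pi^N$ by
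\[ \cF=\frac{(V\cap\pi^{-s}tV)+\pi^NV}{\pi^NV},\qquad \cJ=\frac{V}{(V\cap\pi^{s+N}t^{-1}V)+\pi^NV}. \]
Both are graded. In degrees $j\leq s$ they agree with $V/\pi^N$, and in degrees $j\geq s+N$ they vanish.

\begin{lemma}\label{lem_comparison}
Suppose that $s$ approximates $m$ to order $N$.
\begin{enumerate}
\item Multiplication by $z_1^r$ defines a $Q$-equivariant injection $\alpha:W\to\cF$ and a $P$-equivariant injection $\beta:W\to\cJ$. Every Jordan--H\"older factor of either cokernel occurs in some $\Vbar_m^j$ with $s<j<s+N$.
\item There is a $\Gamma$-equivariant map $\cR:\ind_Q^\Gamma W\to\ind_P^\Gamma W$, with cokernel killed by $q^{n-1}$, such that the composite
\[ \ind_Q^\Gamma W\xrightarrow{\ \alpha\ }\ind_Q^\Gamma\cF\longrightarrow V/\pi^N\longrightarrow\ind_P^\Gamma\cJ \]
equals $\beta\circ\cR$. The unlabelled arrows are induced by the maps defining $\pr$ and $\tr$.
\end{enumerate}
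\end{lemma}
\begin{proof}
Let $\mathfrak{a}$ be the ideal $(z_2,\dots,z_n)$. For $g\in\Gamma$ we have $gz_1=az_1+\ell$, where $a=(g^{-1})_{11}$ and $\ell\in\mathfrak{a}$. Since $p^N\mid r$, two elements of an $\cO$-algebra which are congruent modulo $\pi$ have $r$th powers congruent modulo $\pi^N$. Thus $a^r\equiv\Psi(g)\bmod\pi^N$. If $g\in Q$ then $\pi\mid\ell$, so
\begin{equation}\label{eq_congQ}
g(z_1^r)\equiv\Psi(g)z_1^r \mod \pi^N\qquad(g\in Q).
\end{equation}
For $0<i<s+N$ the binomial coefficient $\binom{r}{i}=\frac{r}{i}\binom{r-1}{i-1}$ is divisible by $p^N$. Therefore
\begin{equation}\label{eq_congG}
g(z_1^r)\equiv\Psi(g)z_1^r \mod (\pi^N,\mathfrak{a}^{s+N})\qquad(g\in\Gamma).
\end{equation}
These two congruences give the equivariance of $\alpha$ and $\beta$ respectively. Each map identifies $W$ with the part of its target in degrees $j\leq s$. Restricting to $L(\cO_K)$ then proves (1).

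By \eqref{eq_congG}, the composite in (2) sends $g\otimes h$ to
\[ \sum_{g'\in\Gamma/P}g'\otimes (g')^{-1}g(z_1^rh)=\sum_{g'\in\Gamma/P}\Psi((g')^{-1}g)\,g'\otimes\beta((g')^{-1}gh). \]
We define $\cR(g\otimes h)$ by the right-hand side with $\beta$ omitted. For $U=P$ or $Q$, the rule $g\otimes h\mapsto(g\otimes1)\otimes gh$ identifies $\ind_U^\Gamma W$ with $(\ind_U^\Gamma\Psi)\otimes V_s/\pi^N$. Under these identifications, $\cR$ is the tensor product of the identity with the $\Gamma$-equivariant map $\ind_Q^\Gamma\Psi\to\ind_P^\Gamma\Psi$ whose matrix entries are
\[ \Psi((g')^{-1}g)=[\xi\eta]^r. \]
Here $\xi$ is the first row of $g^{-1}$ and $\eta$ is the first column of $g'$, both taken modulo $\pi$. As $g$ and $g'$ run through $\Gamma/Q$ and $\Gamma/P$, these vectors run through sets of representatives as in Lemma \ref{lem_radon}. That lemma now bounds the cokernel.
\end{proof}

The next proposition is the main step. Note that the length of the run of zeros required in its hypothesis does not depend on $s$.

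\begin{proposition}\label{prop_gap}
Let $M$ be a $(G,\cO)$-module. Suppose that the following conditions hold:
\begin{enumerate}
\item The integer $s$ approximates $m$ to order $N=C+1$.
\item We have $\mu_j(m)=0$ for $s<j\leq s+2C$.
\end{enumerate}
Then $T$ has no eigenvalue $\lambda$ on $M_\Gamma(V_m)$ with $s+C<v(\lambda)<s+C+1$, and it has exactly $\mu_0(m)+\dots+\mu_s(m)$ eigenvalues with $v(\lambda)\leq s+C$.
\end{proposition}
\begin{proof}
Write $V=V_m$, $\mu_j=\mu_j(m)$, $\cX=M_P(V)$ and $\cY=M_Q(V)$. We first determine the valuations $\epsilon_1,\epsilon_2,\dots$ of the elementary divisors of $t:\cX\to\cY$. For $\gamma\in E^\times$, exactness gives
\[ \cY/(\cY\cap\gamma^{-1}t\cX)=M_Q\bigl(V/(V\cap\gamma^{-1}tV)\bigr). \]
We compute the length of the right-hand side from the Jordan--H\"older factors of its argument, which are read off from the grading. The result is
\[ \sum_i\max(0,\epsilon_i-v(\gamma))=\sum_j\mu_j\max(0,j-v(\gamma)). \]
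This holds for all $v(\gamma)$ in the discrete group $v(E^\times)$, which contains the $\epsilon_i$ and the integers. Taking second differences, we find that the $\epsilon_i$ are the integers $j$, each repeated $\mu_j$ times. By (2) there are decompositions $\cX=\cX_1\oplus\cX_2$ and $\cY=\cY_1\oplus\cY_2$ such that $t=t_1\oplus t_2$ and
\begin{equation}\label{eq_t}
\rk\cX_1=\rk\cY_1=\mu_0+\dots+\mu_s,\qquad v(t_1^{-1})\geq-s,\qquad v(t_2)\geq s+2C+1.
\end{equation}

Let $A_{il}:\cY_l\to\cX_i$ be the blocks of $A$. We claim that $A_{11}$ is invertible over $E$ and that
\begin{equation}\label{eq_A}
v(A_{11}^{-1})\geq-C.
\end{equation}
Since $N\leq 2C+1$, it follows from \eqref{eq_t} that
\begin{align*}
(\cY\cap\pi^{-s}t\cX)+\pi^N\cY&=\cY_1+\pi^N\cY,\\
(\cX\cap\pi^{s+N}t^{-1}\cY)+\pi^N\cX&=\cX_2+\pi^N\cX.
\end{align*}
Hence $M_Q(\cF)=\cY_1/\pi^N$ and $M_P(\cJ)=\cX_1/\pi^N$, and the map $M_Q(\cF)\to M_P(\cJ)$ induced by $A$ is $A_{11}\bmod\pi^N$. By Lemma \ref{lem_comparison}(1) and hypothesis (2), the maps $M_Q(\alpha)$ and $M_P(\beta)$ are isomorphisms. Lemma \ref{lem_comparison}(2) therefore identifies $A_{11}\bmod\pi^N$ with $M_\Gamma(\cR)$, whose cokernel is killed by $q^{n-1}$. In other words,
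\[ \pi^C\cX_1\subset A_{11}\cY_1+\pi^{C+1}\cX_1. \]
By Nakayama's lemma $\pi^C\cX_1\subset A_{11}\cY_1$, which proves the claim.

Now take any $\lambda\in\Qpbar$ with $s+C<v(\lambda)<s+C+1$, and put
\[ \Theta=A_{11}-\lambda t_1^{-1}=A_{11}(1-\lambda A_{11}^{-1}t_1^{-1}). \]
By \eqref{eq_t} and \eqref{eq_A} we have $v(\lambda A_{11}^{-1}t_1^{-1})>0$. So $\Theta$ is invertible, $v(\Theta^{-1})\geq-C$ and $v(\det\Theta)=v(\det A_{11})$. We compute
\begin{align*}
\det(At-\lambda)&=\det\begin{pmatrix}\Theta t_1&A_{12}t_2\\ A_{21}t_1&A_{22}t_2-\lambda\end{pmatrix}\\
&=\det(\Theta t_1)\,\det\bigl((A_{22}-A_{21}\Theta^{-1}A_{12})t_2-\lambda\bigr).
\end{align*}
The matrix $(A_{22}-A_{21}\Theta^{-1}A_{12})t_2$ has valuation at least $s+C+1>v(\lambda)$. Consequently
\begin{equation}\label{eq_det}
v(\det(At-\lambda))=v(\det(A_{11}t_1))+v(\lambda)\rk\cX_2.
\end{equation}
This is finite, so $At$ has no eigenvalue with valuation in $(s+C,s+C+1)$. The left-hand side of \eqref{eq_det} therefore equals $\sum_{\lambda'}\min(v(\lambda'),v(\lambda))$, where $\lambda'$ runs over the eigenvalues of $At$. Letting $v(\lambda)$ vary, we see that exactly $\rk\cX_2$ of them have valuation at least $s+C+1$. The other $\rk\cX_1$ have valuation at most $s+C$. Since $T$ and $At$ have the same non-zero eigenvalues, the proposition follows.
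\end{proof}

\section{Proof of the main theorem -- large primes}

We now prove Theorem \ref{thm_main} in case (1). It remains to check that most integers have many approximations.

\begin{lemma}\label{lem_digits}
Fix $N\geq1$ and $s^\ast\in\Z/(q-1)$. There are $c,\delta>0$ with the following property. For all but $O(X^{1-\delta})$ integers $0\leq m\leq X$, there are positive integers $s_1,\dots,s_w$ with $w\geq c\log X$ and $s_{i+1}\geq qs_i$, each of which lies in the class $s^\ast$ and approximates $m$ to order $N$.
\end{lemma}
\begin{proof}
Put $l=N+2$, and let $d$ be the least integer with $q^{ld}>X$. Write an integer $m\in[0,q^{ld})$ in base $q$ as $m=\sum_a m_aq^a$. For $0\leq i<d$, set $s(i)=\sum_{a\leq il}m_aq^a$. Call $i$ \emph{good} if
\[ m_{il}\neq0,\qquad s(i)\equiv s^\ast\bmod q-1,\qquad m_{il+1}=\dots=m_{il+l-1}=0. \]
Whatever the digits $m_a$ with $a<il$ may be, exactly one of the $q^l$ choices for the next $l$ digits makes $i$ good. For $m$ uniformly distributed in $[0,q^{ld})$, the events `$i$ is good' are thus independent, each of probability $q^{-l}$. By Hoeffding's inequality, the probability that fewer than $dq^{-l}/2$ indices are good is at most $\exp(-dq^{-2l}/2)$. As $q^{ld}\leq q^lX$, this excludes $O(X^{1-\delta})$ integers, for some $\delta>0$.

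Discard the index $0$ and the largest good index. For each remaining good $i$ we have $q^{il}\leq s(i)<q^{il+1}$ and $N\leq q^{il+1}$. The difference $m-s(i)$ is positive, and it is divisible by $q^{il+N+2}\geq p^N(s(i)+N)$. These integers $s(i)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} in case (1)]
The hypothesis implies that $p\nmid2n$. Let $M$ be as in Theorem \ref{thm_patching}, and let $b^\ast$ and $m^\ast$ be as in Corollary \ref{cor_missing} and Lemma \ref{lem_present}. We apply Lemma \ref{lem_digits} with $N=C+1$ and $s^\ast=m^\ast-b^\ast$. Let $m\leq X$ be an integer in the class $m^\ast$ which is not one of the exceptions, let $s_1,\dots,s_w$ be the resulting approximations, and put $\sigma_i=s_i+C$.

By Corollary \ref{cor_missing}, we have $\mu_j(m)=0$ for $s_i<j\leq s_i+2C$. If $y:S_\infty\to\cO'$ is a point, with $\cO'$ the ring of integers of a finite extension of $E$, then $M\otimes_{S_\infty,y}\cO'$ is a $(G,\cO')$-module. Proposition \ref{prop_gap}, applied over $\cO'$, gives the following facts about the eigenvalues of $T$ on $M_\Gamma(V_m)\otimes_{S_\infty,y}\Qpbar$:
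\begin{itemize}
\item[(a)] None has valuation in the open interval $(\sigma_i,\sigma_i+1)$.
\item[(b)] Exactly $\sum_{s_i<j\leq s_{i+1}}\mu_j(m)$ have valuation in $(\sigma_i,\sigma_{i+1}]$.
\end{itemize}

Let $Z$ be an automorphic component of $\Spec R_m$. We claim that the inequality $v(T(x))\leq\sigma_i$ holds either at every point $x$ of $Z$ or at none. Let $R_Z$ be as in Lemma \ref{lem_components}(2). By (a), the element $T^2+\pi^{2\sigma_i+1}$ vanishes at no point of $R_Z$, so it is a unit in $R_Z[1/p]$. Consider
\[ \varepsilon=\frac{T^2}{T^2+\pi^{2\sigma_i+1}}\in R_Z[1/p]. \]
We have $v(\varepsilon(x))=0$ if $v(T(x))\leq\sigma_i$, and $v(\varepsilon(x))>0$ otherwise. Since $R_Z$ is normal, an element of $R_Z[1/p]$ which is integral at every point belongs to $R_Z$ \cite[Proposition 7.3.6]{dJ95}. As $R_Z$ is local, $\varepsilon$ is either a unit or an element of the maximal ideal. This proves the claim.

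We have $s_{i+1}-s_i\geq q-1$ and $s_i\geq q^{i-1}$. By Lemma \ref{lem_present}, the sum in (b) is therefore positive for all but $O(1)$ values of $i$. For each such $i$, Lemma \ref{lem_components}(1) gives an automorphic component $Z_i$ containing a point at which $v(T)\in(\sigma_i,\sigma_{i+1}]$. By the claim, $v(T)$ lies in this interval at every point of $Z_i$. The components $Z_i$ are thus distinct, and $\Spec R_m$ has at least $w-O(1)$ irreducible components.

In particular $R_m\neq0$ for some $m$ in the class $m^\ast$, so this is the admissible class. After decreasing $c$, we obtain the theorem.
\end{proof}

\section{Proof of the main theorem -- two-dimensional case}

In this section $K=\Qp$, $\pi=p$, $n=2$ and $p$ is odd. We let $M$ be as in Theorem \ref{thm_patching}. For small $p$, Corollary \ref{cor_missing} is not available. Since $C=1$, we can do without it, at the cost of using much better approximations.

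\begin{proposition}\label{prop_break}
Suppose that $s$ approximates $m$ to order $N=2s+4$, and put $\mu=\mu_0(m)+\dots+\mu_s(m)$.
\begin{enumerate}
\item At any point of $S_\infty$, the operator $T$ on $M_\Gamma(V_m)$ has at most $\mu$ eigenvalues with $v(\lambda)<s+1$, and at least $\mu$ eigenvalues with $v(\lambda)\leq s+1$.
\item On an automorphic component of $\Spec R_m$, the inequality $v(T(x))<s+1$ holds either at every point $x$ or at none.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{lem_comparison}, and put $\cY=M_Q(V)$, a free $S_\infty$-module. The injection $\alpha:W\to V/p^N$ has cokernel free over $\cO/p^N$. So $M_Q(W)$ is a free direct summand of $\cY/p^N$, of rank $\mu$. Choose a decomposition $\cY=\cY_1\oplus\cY_2$ with $\cY_1/p^N=M_Q(W)$. We make two observations about the endomorphism $tA$ of $\cY$.

First, $tV\subset z_1^rV_s+p^{s+1}V$. The image of $tA$ is therefore contained in $\cY_1+p^{s+1}\cY$.

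Second, the map $t:V\to V/p^N$ factors through $\cJ$, and $t\circ\beta=\alpha\circ t$, where on the right $t$ acts on $V_s/p^N$. By Lemma \ref{lem_comparison}(2), $tA$ preserves $\cY_1/p^N$, and acts on it as the composite
\[ M_Q(W)\xrightarrow{\ \cR\ }M_P(W)\xrightarrow{\ t\ }M_Q(W). \]
The cokernels of these two maps are killed by $p$ and $p^s$ respectively.

It follows that we can write
\[ tA=\begin{pmatrix}U_1&U_2\\ p^{2s+4}U_3&p^{s+1}U_4\end{pmatrix} \]
with the $U_i$ defined over $S_\infty$. By Nakayama's lemma the cokernel of $U_1$ is killed by $p^{s+1}$, so $U'=p^{s+1}U_1^{-1}$ is also defined over $S_\infty$. Let $\lambda$ be an indeterminate. Conjugate the matrix $p^{s+1}\lambda-tA$ by $\diag(p^{s+2},1)$, and then multiply it on the left by $\diag(U_1^{-1},p^{-s-1})$. We find that, up to a unit of $S_\infty[1/p]$, its determinant equals
\[ \Phi(\lambda)=\det\begin{pmatrix}\lambda U'-1&-pU'U_2\\ -pU_3&\lambda-U_4\end{pmatrix}\in S_\infty[\lambda]. \]
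We have $\Phi(\lambda)\equiv\det(\lambda U'-1)\det(\lambda-U_4)\bmod p$. The reduction $\overline{\Phi}\in\F[\lambda]$ is thus the product of a polynomial with non-zero constant term and a monic polynomial of degree $\rk\cY_2$. Hence $\overline{\Phi}\neq0$ and
\[ \operatorname{ord}_{\lambda=0}\overline{\Phi}\leq\rk\cY_2\leq\deg\overline{\Phi}. \]
At any point of $S_\infty$, the polynomial $\Phi$ has $\mu+\rk\cY_2$ roots. Of these, $\deg\overline{\Phi}$ have non-negative valuation and $\operatorname{ord}_{\lambda=0}\overline{\Phi}$ have positive valuation. This proves (1), since $T$ and $tA$ have the same non-zero eigenvalues.

For (2), let $Z$ be an automorphic component and put $a=p^{-s-1}T\in R_Z[1/p]$. By Lemma \ref{lem_components}(2), the element $a\Phi(a)$ vanishes at every point. It is therefore zero, as $R_Z[1/p]$ is a Jacobson domain. So $a$ is a root of a polynomial over the normal local domain $R_Z$, one of whose coefficients is a unit. This implies that $a\in R_Z$ or $a^{-1}\in R_Z$ \cite[Theorem 67]{Kap74}. If $a\in R_Z$, then $v(T)\geq s+1$ at every point of $Z$. Otherwise $a^{-1}$ lies in the maximal ideal, and $v(T)<s+1$ at every point of $Z$.
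\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} in case (2)]
Choose positive integers $s_1<s_2<\cdots$ in the class $m^\ast$ of Lemma \ref{lem_present}, taking each $s_{i+1}-s_i$ to be divisible by a power of $p$ which is at least $p^{2s_i+4}(3s_i+4)$. Fix $w\geq1$ and put $m=s_{2w+2}$. For each $i\leq2w+1$, the integer $s_i$ approximates $m$ to order $2s_i+4$.

By Lemma \ref{lem_present}, the sums $\mu_0(m)+\dots+\mu_{s_i}(m)$ are strictly increasing in $i$. Proposition \ref{prop_break}(1), applied to $s_i$ and $s_{i+1}$, shows that for $i\leq 2w$ and at any point of $S_\infty$, the operator $T$ has an eigenvalue with valuation in $[s_i+1,s_{i+1}+1]$. By Lemma \ref{lem_components}(1), this eigenvalue is the value of $T$ at a point of an automorphic component $Z_i$. If $i\leq 2w-1$, then Proposition \ref{prop_break}(2), applied to $s_i$ and $s_{i+2}$, gives
\[ s_i+1\leq v(T(x))<s_{i+2}+1 \]
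at every point $x$ of $Z_i$. The $w$ components $Z_1,Z_3,\dots,Z_{2w-1}$ of $\Spec R_m$ are therefore distinct. Since $w$ was arbitrary, the theorem is proved.
\end{proof}

\end{document}
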